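# Minimax Robust Quickest Change Detection Without Optimal Stopping Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the uncertainty classes are jointly stochastically bounded, the CUSUM test designed for the least favorable distributions is minimax robust under the Lorden criterion. The existing proof of this theorem of Unnikrishnan, Veeravalli and Meyn reduces it to Moustakides' theorem for known distributions, whose proof uses optimal stopping theory. In this paper a short proof is given that uses neither. Its main step is a comparison of occupation times, which follows in a few lines from a counting identity. The proof contains Moustakides' theorem as a special case, and shows that two of the three conditions of the robust theorem can be dropped. The same comparison also solves the robust Bayesian problem.

## I. Introduction

In quickest change detection one watches a sequence of observations whose distribution switches at an unknown time. The aim is to raise an alarm soon after the switch while keeping false alarms rare. Page [1] introduced the cumulative sum (CUSUM) test for this purpose. Lorden [2] proposed a worst-case measure of delay and showed that the test is asymptotically optimal for it.

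Exact optimality, for known pre-change and post-change distributions, was established by Moustakides [3]; see [4, Ch. 6] for a textbook account. His proof bounds the delay from below by a ratio of two expectations, and then minimizes the ratio by solving a constrained optimal stopping problem. Ritov [5] gave a second proof, in which the test is the solution of an auxiliary Bayesian problem whose change-point depends on the observations.

Unnikrishnan, Veeravalli and Meyn [6] considered distributions that are only known to lie in uncertainty classes, in the spirit of Huber [7]. Their main result [6, Theorem III.2] is that, under the joint stochastic boundedness condition of [8] and two regularity conditions, the CUSUM test for a pair of least favorable distributions (LFDs) is exactly minimax. They show that this test performs worst at the LFDs, and quote [3] for the matching lower bound. Extensions to time-varying distributions appear in [9] and [10]. The proof in [10] follows the same plan, with optimality at the LFDs as a hypothesis.

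We prove both halves of the theorem from first principles. We keep Moustakides' ratio bound, with its short derivation, and remove the optimal stopping problem altogether. In its place, we count the expected number of visits of the CUSUM statistic below each level. These counts satisfy a linear inequality for every stopping rule. For the CUSUM test, equality holds at all levels below its threshold. Examining the largest ratio between the two counts then shows that the test is extremal.

Section II sets up the problem. Section III states the results and relates the proof to earlier ones, Section IV gives an example, and Section V concludes. The proofs are in the appendix; Appendices A and B form the entire proof of the main theorem.

## II. Problem Statement

The observations $X_1,X_2,\ldots$ are independent and take values in a measurable space $\mathcal X$. They have law $\nu_0$ before the change-point $\lambda\ge1$ and law $\nu_1$ from time $\lambda$ on. We write $\mathsf P_\lambda^\nu$ and $\mathsf E_\lambda^\nu$ for the resulting probability and expectation, with $\lambda=\infty$ meaning no change. A detection rule is a stopping time $\tau\ge1$ of the filtration $\mathcal F_n=\sigma(X_1,\ldots,X_n)$. Its worst-case delay and false alarm rate are

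$$
\mathrm{WDD}^\nu(\tau)=\sup_{\lambda\ge1}\ \operatorname{ess\,sup}\ \mathsf E_\lambda^\nu\big[(\tau-\lambda+1)^+\mid\mathcal F_{\lambda-1}\big],
\qquad
\mathrm{FAR}^\nu(\tau)=\frac1{\mathsf E_\infty^\nu[\tau]}.
$$

Given uncertainty classes $\mathcal P_0,\mathcal P_1$ and $\alpha>0$, the robust Lorden problem is

$$
\min_\tau\ \sup_{\nu_0\in\mathcal P_0,\ \nu_1\in\mathcal P_1}\mathrm{WDD}^\nu(\tau)
\qquad\text{s.t.}\qquad
\sup_{\nu_0\in\mathcal P_0}\mathrm{FAR}^\nu(\tau)\le\alpha. \tag{1}
$$

Two other criteria are treated in [6]. The Shiryaev-Roberts-Pollak (SRP) criterion replaces WDD in (1) by $J^\nu_{\rm SRP}(\tau)=\sup_\lambda\mathsf E^\nu_\lambda[\tau-\lambda\mid\tau\ge\lambda]$. The Bayesian criterion takes a random change-point $\Lambda$, and replaces WDD and FAR by $\mathrm{ADD}^\nu(\tau)=\mathsf E^\nu[(\tau-\Lambda)^+]$ and $\mathrm{PFA}^\nu(\tau)=\mathsf P^\nu(\tau<\Lambda)$.

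## III. Robust Change Detection

### A. Least favorable distributions

We write $U\succ V$ if $\mathsf P(U\ge t)\ge\mathsf P(V\ge t)$ for all $t$. We use the standard *quantile coupling*. If $(U_i)$ and $(V_i)$ are two sequences, each with independent terms, and $U_i\succ V_i$, then they can be realized with $U_i\ge V_i$ for all $i$. It suffices to apply their quantile functions to one sequence of independent uniform variables.

*Definition 1 (Joint stochastic boundedness [8], [6]).* Let $(\overline\nu_0,\underline\nu_1)\in\mathcal P_0\times\mathcal P_1$ with $\underline\nu_1\ll\overline\nu_0$, and fix a version $\ell:\mathcal X\to[0,\infty)$ of $d\underline\nu_1/d\overline\nu_0$. The classes are jointly stochastically bounded by $(\overline\nu_0,\underline\nu_1)$ if, for all $\nu_0\in\mathcal P_0$, $\nu_1\in\mathcal P_1$ and $t$,

$$
\nu_0(\ell\ge t)\le\overline\nu_0(\ell\ge t),\qquad \nu_1(\ell\ge t)\ge\underline\nu_1(\ell\ge t). \tag{2}
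$$

This is the condition of [6], written for $\ell$ instead of $\log\ell$. A star in place of the superscript $\nu$ refers to the pair $(\overline\nu_0,\underline\nu_1)$. We abbreviate $\ell_i=\ell(X_i)$, and write $\mathsf P,\mathsf E$ for $\mathsf P^*_\infty,\mathsf E^*_\infty$. A sum over $n<\tau$ starts at $n=0$.

### B. Lorden criterion

The CUSUM statistic for the LFDs is given by $S_0=0$ and

$$
S_n=\max(S_{n-1},1)\,\ell_n=\max_{1\le k\le n}\ell_k\cdots\ell_n,\qquad n\ge1. \tag{3}
$$

For a threshold $B=e^\eta>0$, the CUSUM test stops at

$$
T=\inf\{n\ge1:S_n\ge B\}.
$$

For any stopping time $\tau$, let

$$
N_\tau(x)=\mathsf E\sum_{n<\tau}\mathbf 1\{S_n\le x\},\qquad 0\le x\le\infty.
$$

This is the expected time that the statistic spends at or below $x$ before the alarm, when there is no change. The following lemma says that, as a fraction of the total time, it is largest for the CUSUM test.

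**Lemma III.1.** *If $\mathsf E[T]\le\mathsf E[\tau]<\infty$, then*

$$
\frac{N_\tau(x)}{\mathsf E[\tau]}\le\frac{N_T(x)}{\mathsf E[T]}\qquad\text{for all }x\ge0.
$$

**Theorem III.2.** *Suppose that $\mathcal P_0,\mathcal P_1$ are jointly stochastically bounded by $(\overline\nu_0,\underline\nu_1)$, and that the threshold is chosen so that $\mathsf E^*_\infty[T]=1/\alpha$. Then $T$ solves (1), and the minimax delay is $\mathsf E_1^*[T]$.*

Both statements are proved in the appendix. Theorem III.2 is the main theorem of [6] without its conditions (ii) and (iii), which require that every $\nu_0\in\mathcal P_0$ be absolutely continuous with respect to $\overline\nu_0$ and that $\log\ell$ be continuous. The likelihood ratio may vanish, and its distribution may have atoms. When both classes are singletons, (2) is trivial and we recover the optimality theorem of [3].

*Comparison with earlier proofs.* The route through [3] and [6] has three parts.

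1. *The test performs worst at the LFDs.* In [6] this takes an inductive lemma on stochastic order, a conditional application of that lemma, and two cases. We use the quantile coupling and the classical observation that restarting the test can only postpone the alarm [2], [3]. Lau and Gandy [11] also use that observation to handle arbitrary pre-change behavior.

2. *The delay is bounded below by a ratio, with equality for the test.* This bound, (8) below, and the weights $(1-S_k)^+$ that produce it are due to Moustakides [3].

3. *The test minimizes the ratio.* This is the difficult part. In [3] one introduces a Lagrange multiplier, solves an infinite-horizon optimal stopping problem, shows that the solution is a threshold rule, and matches the multiplier to the false alarm constraint. The outcome is essentially Lemma III.1, stated for monotone functions of $S_n$. Appendix A reaches it directly, with no value function, multiplier or continuity argument.

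The direct proof of Lemma III.1 is our contribution, and we have not found it in the literature. Its tools are classical. Identity (4) is the usual balance between the occupation measure and the stopping distribution of a Markov chain (see [12]). Writing it for distribution functions follows Lindley [13], and is an instance of Siegmund duality [14]. Looking at the largest ratio is the familiar way to prove a maximum principle.

### C. Shiryaev-Roberts-Pollak criterion

This subsection and the next are not needed for Theorem III.2. In both we assume (2) and, as in [6], that $\mathcal P_0=\{\nu_0\}$.

The SRP rule $T_{\rm SRP}$ stops when $R_n=(1+R_{n-1})\ell_n$ reaches a threshold, where $R_0\ge0$ is random and independent of the observations. Fix $\lambda$, and couple the models with post-change laws $\nu_1$ and $\underline\nu_1$. Use the same $R_0$, the same pre-change ratios, and the quantile coupling after the change. The event $\{T_{\rm SRP}\ge\lambda\}$ is the same in both models, and the alarm comes no later under $\nu_1$. Hence $\sup_{\nu_1}J^\nu_{\rm SRP}(T_{\rm SRP})=J^*_{\rm SRP}(T_{\rm SRP})$, and every $\tau$ satisfies

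$$
\sup_{\nu_1}J^\nu_{\rm SRP}(\tau)-\sup_{\nu_1}J^\nu_{\rm SRP}(T_{\rm SRP})\ \ge\ J^*_{\rm SRP}(\tau)-J^*_{\rm SRP}(T_{\rm SRP}).
$$

In [6, Theorem III.3] the parameters are chosen, following Pollak [15], so that the right side is at least $o(1)$ as $\alpha\to0$ whenever $\mathrm{FAR}(\tau)\le\alpha$. The conclusion of that theorem is the same bound for the left side, so it follows. We do not reprove Pollak's result.

### D. Bayesian criterion

Let the prior be $\pi_k=\rho\beta^{k-1}$, $k\ge1$, where $\beta=1-\rho\in(0,1)$. Under the LFDs, the posterior odds that the change has occurred by time $n$ are

$$
Q_n=\beta^{-n}\sum_{k=1}^n\pi_k\,\ell_k\cdots\ell_n=\frac{(Q_{n-1}+\rho)\,\ell_n}{\beta},\qquad Q_0=0.
$$

The Shiryaev test [16] thresholds the posterior probability, so it stops at $T_{\rm S}=\inf\{n\ge1:Q_n\ge B\}$ for some $B>0$. (The factor $\beta^{-n}$ is missing from the explicit formula for this test in the arXiv version of [6].) The next result is [6, Theorem III.4] without its continuity condition. Its proof does not assume Shiryaev's optimality theorem.

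**Theorem III.3.** *Suppose that $\mathcal P_0=\{\nu_0\}$, that (2) holds, and that $\mathrm{PFA}(T_{\rm S})=\alpha$. Then $T_{\rm S}$ minimizes $\sup_{\nu_1\in\mathcal P_1}\mathrm{ADD}^\nu(\tau)$ subject to $\mathrm{PFA}(\tau)\le\alpha$.*

## IV. An Example

Consider the $\epsilon$-contamination classes of [6, Sec. IV-B]. Here $\mathcal P_j$ consists of all laws $(1-\epsilon)\mathcal N(j,1)+\epsilon H$ with $H$ arbitrary. Let $p_j$ be the density of $\mathcal N(j,1)$. Huber's LFDs [7] have densities

$$
q_0=(1-\epsilon)\max(p_0,p_1/b),\qquad q_1=(1-\epsilon)\max(p_1,ap_0),
$$

where $a$ and $b$ are determined by normalization. Take $\epsilon$ small enough that $a<b$. Then $\ell$ is $p_1/p_0$ clipped to $[a,b]$.

For $a<t\le b$, we have $q_0=(1-\epsilon)p_0$ on $\{\ell<t\}$ and $q_1=(1-\epsilon)p_1$ on $\{\ell\ge t\}$. Each LFD thus gives the corresponding set the least mass possible in its class, which is (2). For other $t$, (2) is trivial. So Theorem III.2 applies to the full classes. These include laws with point masses, which violate condition (ii) of [6].

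## V. Conclusion

Minimax robustness of the CUSUM test follows from a coupling, a change of measure and a comparison of occupation times. The comparison replaces the optimal stopping theory behind the earlier proof, and it handles the Bayesian criterion in the same way. Joint stochastic boundedness is the only condition needed on the classes under the Lorden criterion.

## Appendix

### A. Proof of Lemma III.1

Let $0\le x<\infty$, and put $x/0=\infty$. By (3), $S_{n+1}\le x$ if and only if $\ell_{n+1}\le x$ and $S_n\le x/\ell_{n+1}$. Also, $\ell_{n+1}$ is independent of $\mathcal F_n$, which determines $S_n$ and the event $\{n<\tau\}$. Count the visits to $[0,x]$ at times $0,\ldots,\tau$ in two ways, splitting off either the last time or the first. This gives

$$
N_\tau(x)+\mathsf P(S_\tau\le x)
=1+\sum_{n\ge0}\mathsf P(n<\tau,\ S_{n+1}\le x)
=1+\int_{\{\ell\le x\}}N_\tau(x/\ell)\,d\overline\nu_0. \tag{4}
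$$

The same identity holds for $T$. Define

$$
r=\frac{\mathsf E[\tau]}{\mathsf E[T]}\ge1,\qquad c=\sup_{0\le x\le\infty}\frac{N_\tau(x)}{N_T(x)}.
$$

Since $1\le N_T\le\mathsf E[T]$ and $N_\tau\le\mathsf E[\tau]$, the constant $c$ is finite. We must show that $c\le r$. Suppose that $c>r$, so that also $c>1$.

- If $x\ge B$, then $N_T(x)=\mathsf E[T]$, because $S_n<B$ for $n<T$. Hence $N_\tau(x)/N_T(x)\le r$.

- If $x<B$, then $\mathsf P(S_T\le x)=0$. Using (4) for $\tau$, then $N_\tau\le cN_T$, then (4) for $T$, we get
$$
N_\tau(x)\le1+c\,\big(N_T(x)-1\big).
$$
Hence $N_\tau(x)/N_T(x)\le c-(c-1)/\mathsf E[T]$.

Both bounds are constants smaller than $c$, which contradicts the definition of $c$. ∎

### B. Proof of Theorem III.2

Put $D=\mathsf E_1^*[T]$.

*Step 1: The test is feasible and has delay at most $D$.* By (3), increasing the ratios $\ell_i$ cannot increase $T$. So (2) and the quantile coupling give, for all $\nu\in\mathcal P_0\times\mathcal P_1$,

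$$
\mathsf E_\infty^\nu[T]\ge\mathsf E_\infty^*[T]=1/\alpha,\qquad \mathsf E_1^\nu[T]\le D.
$$

Let $T_k$ be the run length of a fresh CUSUM test applied to $X_{k+1},X_{k+2},\ldots$. Again by (3),

$$
(T-k)^+\le T_k,\qquad\text{with equality on }\{k<T,\ S_k\le1\}. \tag{5}
$$

Under $\mathsf P^\nu_{k+1}$, the variable $T_k$ is independent of $\mathcal F_k$ and has mean $\mathsf E^\nu_1[T]$. Therefore $\mathrm{WDD}^\nu(T)\le D$.

*Step 2: The ratio bound.* Let $\tau$ be a stopping time with $\mathsf E[\tau]<\infty$, and put

$$
w_k=(1-S_k)^+,\qquad d_k=\mathsf E^*_{k+1}\big[(\tau-k)^+\mid\mathcal F_k\big].
$$

Note that $d_k=0$ on $\{\tau\le k\}$. We have $w_0=1$ and $\max(S_n,1)=w_n+\max(S_{n-1},1)\,\ell_n$. By induction, with empty products equal to $1$,

$$
\max(S_n,1)=\sum_{k=0}^nw_k\,\ell_{k+1}\cdots\ell_n. \tag{6}
$$

For $n\ge k$, the law $\mathsf P^*_{k+1}$ has density $\ell_{k+1}\cdots\ell_n$ with respect to $\mathsf P$ on $\mathcal F_n$. In particular, the two laws agree on $\mathcal F_k$. Writing $(\tau-k)^+=\sum_{n\ge k}\mathbf 1\{n<\tau\}$ and using (6), we obtain

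$$
\begin{aligned}
\mathsf E\sum_{k<\tau}w_kd_k
&=\sum_{k\ge0}\mathsf E^*_{k+1}\big[w_k(\tau-k)^+\big]\\
&=\sum_{k\ge0}\sum_{n\ge k}\mathsf E\big[w_k\,\ell_{k+1}\cdots\ell_n\,\mathbf 1\{n<\tau\}\big]
=\mathsf E\sum_{n<\tau}\max(S_n,1).
\end{aligned}\tag{7}
$$

All terms are nonnegative, so the sums may be interchanged. By definition, $d_k\le\mathrm{WDD}^*(\tau)$ almost surely. When $\tau=T$, (5) shows that $d_k=D$ whenever $k<T$ and $w_k>0$. Hence (7) gives

$$
\mathrm{WDD}^*(\tau)\ \ge\ J(\tau):=\frac{\mathsf E\sum_{n<\tau}\max(S_n,1)}{\mathsf E\sum_{n<\tau}(1-S_n)^+},
\qquad J(T)=D. \tag{8}
$$

The denominator lies between $1$ and $\mathsf E[\tau]$.

*Step 3: No feasible rule does better.* Let $\tau$ satisfy the constraint in (1), so that $\mathsf E[\tau]\ge1/\alpha=\mathsf E[T]$. We show that $\mathrm{WDD}^*(\tau)\ge D$. If $\mathsf E[\tau]=\infty$, replace $\tau$ by $\min(\tau,m)$, with $m$ large enough that the mean is at least $1/\alpha$. This does not increase $\mathrm{WDD}^*$, so we may assume $\mathsf E[\tau]<\infty$.

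Let $Z_\tau$ be a random variable with distribution function $N_\tau/\mathsf E[\tau]$, and define $Z_T$ likewise. Dividing the numerator and denominator in (8) by $\mathsf E[\tau]$ gives

$$
J(\tau)=\frac{\mathsf E[\max(Z_\tau,1)]}{\mathsf E[(1-Z_\tau)^+]}.
$$

Lemma III.1 says that $Z_\tau\succ Z_T$. Since $\max(z,1)$ is nondecreasing and $(1-z)^+$ is nonincreasing,

$$
\mathrm{WDD}^*(\tau)\ge J(\tau)\ge J(T)=D.
$$

The LFDs belong to the classes, so every feasible rule has worst-case delay at least $D$. By Step 1, $T$ is feasible and attains this value. ∎

### C. Proof of Theorem III.3

The false alarm probability does not depend on $\nu_1$. Given $\Lambda$, the quantile coupling shows that $T_{\rm S}$ occurs no later under $\nu_1$ than under $\underline\nu_1$. Thus $\mathrm{ADD}^\nu(T_{\rm S})\le\mathrm{ADD}^*(T_{\rm S})$, and it remains to prove optimality at the LFDs.

Let $M_\tau(x)=\mathsf E\sum_{n<\tau}\beta^n\mathbf 1\{Q_n\le x\}$, which vanishes for $x<0$. With $\beta^\infty=0$ we have $\mathrm{PFA}(\tau)=\mathsf E[\beta^\tau]$. Summing a geometric series, and changing measure as in (7), we find

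$$
M_\tau(\infty)=\frac{1-\mathrm{PFA}(\tau)}{\rho},
\qquad
\mathrm{ADD}^*(\tau)=\sum_{n\ge1}\mathsf P^*(\Lambda\le n<\tau)=\mathsf E\sum_{n<\tau}\beta^nQ_n=\int x\,dM_\tau(x).
$$

So a feasible $\tau$ has $M_{T_{\rm S}}(\infty)\le M_\tau(\infty)<\infty$. For $0\le x<\infty$, the count leading to (4) now reads

$$
M_\tau(x)+\mathsf E\big[\beta^\tau\mathbf 1\{\tau<\infty,\ Q_\tau\le x\}\big]
=1+\beta\int M_\tau(\beta x/\ell-\rho)\,d\nu_0.
$$

For $\tau=T_{\rm S}$, the second term on the left vanishes when $x<B$. Moreover, $M_{T_{\rm S}}(x)\ge1$ for $x\ge0$, and $M_{T_{\rm S}}(x)=M_{T_{\rm S}}(\infty)$ for $x\ge B$. The argument following (4) therefore applies word for word, with the total masses in place of the mean stopping times. It gives

$$
\frac{M_\tau(x)}{M_\tau(\infty)}\le\frac{M_{T_{\rm S}}(x)}{M_{T_{\rm S}}(\infty)}\qquad\text{for all }x\ge0.
$$

Thus the measure $dM_\tau$ has at least the total mass of $dM_{T_{\rm S}}$ and, after normalization, at least its mean. Hence $\mathrm{ADD}^*(\tau)\ge\mathrm{ADD}^*(T_{\rm S})$. ∎
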